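\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sh}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fS}{\mathfrak{S}}
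\newcommand{\bfc}{\mathbf{c}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\eps}{\varepsilon}

\title{Fundamental non-symmetric shift operators and their $q$-analogs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the operators that intertwine the (Dunkl--)Cherednik operators of two complex root multiplicities, in both Heckman--Opdam and Macdonald--Koornwinder theory. We determine when such operators exist and prove that they form a free module of rank one. For every integral shift we construct an operator with explicit shift factors, which is a generator outside an explicit hypersurface. In the Heckman--Opdam case we find the order of the generator for every multiplicity. This proves a conjecture of van Horssen and van Pruijssen, and its $q$-analog after a correction. It also extends their operators to all possible shifts, including half-integral shifts and permutations of the Koornwinder parameters.
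\end{abstract}

\maketitle


\section{Introduction}

\subsection{Background}
Shift operators connect the orthogonal polynomials of a root system at different root multiplicities. For the symmetric Heckman--Opdam polynomials, Opdam \cite{Opd88,Opd89} constructed them for a full lattice of shifts and showed that the operators with a given shift form a free module of rank one, see also \cite[Ch.3]{HeSc94}. An algebraic construction was found by Heckman \cite{Hec91}, and a $q$-analog by Cherednik \cite{Che95}.

The non-symmetric theory is recent. Opdam and Toledano Laredo \cite{OTL24} announced an operator that intertwines the Dunkl--Cherednik operators at $k$ and $k+1$, and that is unique once its restriction to the invariants is prescribed. Van Horssen and van Pruijssen \cite{vHvP24} classified the non-symmetric shift operators of type $BC_1$. Van Horssen and Schl\"osser \cite{vHS25} classified the symmetric Askey--Wilson shift operators and found a non-symmetric operator for each of their shifts.

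The work closest to ours is \cite{vHvP26}. For every root system and every linear character $\eps$ of the Weyl group, van Horssen and van Pruijssen construct there a forward and a backward non-symmetric shift operator $\G^{(\eps)}_\pm(k)$, together with $q$-analogs. They conjecture that $\G^{(\eps)}_\pm(k)$ is a multiple of a fundamental operator, which generates all operators with the same shift, and they conjecture the existence of a $q$-analog of this operator \cite[Conj.3.19, Conj.4.23]{vHvP26}. The question of which other shifts occur is not treated there.

\subsection{Main results}
We give a classification for all shifts and all complex multiplicities. The notation is explained in full in Section \ref{sec:background}.

Let $R$ be an irreducible root system with weight lattice $P$, and let $R^0=\{\alpha\in R\mid 2\alpha\notin R\}$. Write $T_p(k)$, $p\in S(\fh)$, for the Dunkl--Cherednik operators. The non-symmetric Heckman--Opdam polynomial $E_\mu(k)$ has the eigenvalue $r_k(\mu)=\mu-v(\mu)^{-1}\rho_k$, where $v(\mu)$ is the shortest Weyl group element that makes $\mu$ anti-dominant.

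\begin{definition}\label{def:shift}
A shift operator from $k$ to $m$ is a differential-reflection operator $S$ with rational coefficients such that $ST_p(k)=T_p(m)S$ for all $p$. A non-zero shift operator $S$ is fundamental if every shift operator from $k$ to $m$ equals $ST_p(k)$ for some $p$.
\end{definition}

We do not assume that $S$ preserves polynomials or that it belongs to a family. For $\alpha\in R^0$, put
\[
k^0(\alpha)=k(\alpha)+\tfrac12k(\alpha/2),\qquad k^1(\alpha)=\tfrac12k(\alpha/2)+\tfrac12,\qquad \hat k(\alpha)=k(\alpha)+k(\alpha/2),
\]
where $k(\alpha/2)=0$ if $\alpha/2\notin R$. Call a multiplicity $l$ integral if $l(\alpha)\in\Z$ and $l(\alpha/2)\in2\Z$ for all $\alpha\in R^0$. For such $l$, define $\Phi^\pm_\alpha\in S(\fh)$ by
\begin{equation}\label{eq:Phi}
\frac{\Phi^+_\alpha}{\Phi^-_\alpha}=\prod_{i=0}^{l^0(\alpha)-1}\frac{k^0(\alpha)+i+\alpha^\vee}{k^0(\alpha)+i+1-\alpha^\vee}\ \prod_{i=0}^{\frac12l(\alpha/2)-1}\frac{k^1(\alpha)+i+\alpha^\vee}{k^1(\alpha)+i-\alpha^\vee}.
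\end{equation}
Here $\prod_{i=0}^{N-1}f_i$ means $\prod_{i=N}^{-1}f_i^{-1}$ if $N<0$, and $\Phi_\alpha^\pm$ are the numerator and the denominator before any cancellation. Finally, for $a,b\in\C$ with $a-b\in\Z$, let
\[
d(a,b)=\begin{cases}\big||a|-|b|\big|&\text{if }a\in\frac12+\Z;\\ |a-b|&\text{otherwise}.\end{cases}
\]

\begin{alphtheorem}[See Theorems \ref{thm:HO} and \ref{thm:order}]\label{thm:a}
Let $k$ and $m=k+l$ be complex multiplicities.
\begin{enumerate}[(i)]
\item A non-zero shift operator from $k$ to $m$ exists if and only if $l$ is integral. In that case a fundamental one exists, and its order is
\begin{equation}\label{eq:order}
\sum_{\alpha\in R^0_+}\max\big\{d(k(\alpha),m(\alpha)),\ d(\hat k(\alpha),\hat m(\alpha))\big\}.
\end{equation}
\item For integral $l$, there is a non-zero shift operator $\G(l,k)$ from $k$ to $m$ that is polynomial in $k$ and preserves $\C[P]$. For generic $k$ and all $\mu\in P$,
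\begin{equation}\label{eq:action}
\G(l,k)E_\mu(k)=\prod_{\substack{\alpha\in R^0_+\\(\mu,\alpha)\le0}}\Phi^+_\alpha(r_k(\mu))\prod_{\substack{\alpha\in R^0_+\\(\mu,\alpha)>0}}\Phi^-_\alpha(r_k(\mu))\ E_{\mu+v(\mu)^{-1}\rho_l}(k+l).
\end{equation}
It is fundamental if no pair in \eqref{eq:order} consists of elements of $\frac12+\Z$ with opposite signs, in particular if $k,m\ge0$.
\end{enumerate}
\end{alphtheorem}

For the shifts attached to characters, this gives \cite[Conj.3.19]{vHvP26} and the exact set of multiplicities for which it holds, see Corollary \ref{cor:conjecture}. For example, for the short roots of type $B_n$ the order drops from $n^2$ to $n$. In type $BC_n$, the theorem also provides the shifts with $l(\alpha/2)\neq0$, which compositions of the operators $\G^{(\eps)}_\pm(k)$ do not reach.

In the Macdonald--Koornwinder setting, Definition \ref{def:shift} is applied to difference-reflection operators and the Cherednik operators $Y^\lambda(k)$. There is again a lattice $\K_\Z$ of integral shifts. In the Koornwinder case it contains half-integral vectors such as $\frac12(1,1,1,1)$, and $\fS_4$ acts on the multiplicities by permuting the Askey--Wilson parameters. In that case we also admit odd operators, which involve the translation by $\varpi=\frac12(1,\dots,1)$, and `fundamental' refers to the operators of one parity. In the other cases, the permutation $\varsigma$ below is to be omitted.

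\begin{alphtheorem}[See Theorem \ref{thm:MK}]\label{thm:b}
Let $k$ and $m$ be complex multiplicities.
\begin{enumerate}[(i)]
\item A non-zero $q$-shift operator from $k$ to $m$ exists if and only if $m$ has the same Cherednik operators as $\varsigma k+l$ for some $\varsigma\in\fS_4$ and $l\in\K_\Z$. For each parity that occurs, there is a fundamental one.
\item For $l\in\K_\Z$, there is a non-zero $q$-shift operator $\G(l,k)$ from $k$ to $k+l$ that is regular in $k$ and preserves polynomials. For generic $k$ it satisfies \eqref{eq:action}, with $\Phi_\alpha^\pm$ given by \eqref{eq:Phiq} and with an extra factor $q^{-(\varpi,r_k(\mu))}$ if it is odd. It is fundamental whenever $\Phi^+_\alpha$ and $\Phi^-_\alpha$ are coprime for all $\alpha$.
\end{enumerate}
\end{alphtheorem}

We do not obtain a $q$-analog of \eqref{eq:order}. On the hypersurface where coprimality fails, we only show that the fundamental operator is the quotient of $\G(l,k)$ by a divisor of an explicit polynomial.

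Our starting point is the formula of \cite{vHvP26}, inspired by \cite{FeVe94}, which turns a symmetric intertwiner into a non-symmetric one. The main new tool is a division theorem (Proposition \ref{prop:division}), which removes a common factor of the shift factors from the operator itself. Its proof uses a non-symmetric version of Opdam's constant term and the classical non-resonance argument for regular singular systems. Three further ideas are borrowed. The reduction to rank one in Lemma \ref{lem:lower} is modeled on the symmetric theory \cite[Ch.3]{HeSc94}. The difference equation in Lemma \ref{lem:top} extends the rank-one argument of \cite[\S3]{vHS25}. The use of the diagram automorphism in Lemma \ref{lem:Z} goes back to Rains \cite{Rai04}.

\subsection{Structure}
Section \ref{sec:background} fixes a common notation for the two theories and lists the results that we quote. Section \ref{sec:leading} contains the arguments that they share. Theorem \ref{thm:a} is proved in Section \ref{sec:HO}, and Theorem \ref{thm:b} in Section \ref{sec:MK}.


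\section{Background on Heckman--Opdam and Macdonald--Koornwinder theory}\label{sec:background}

Let $R$ be an irreducible root system of rank $n$ in a Euclidean space with complexification $\fh$. Its Weyl group $W_0$ has the Bruhat order $\le$, the longest element $w_0$, and the reflections $r_i$ in the simple roots $\alpha_i$ of $R^0$. Sums and products over $\alpha>0$ run over $R^0_+$. Recall that, for $\alpha>0$, we have $v(\mu)\alpha<0$ if and only if $(\mu,\alpha)>0$.

Each theory has a lattice $L$, with group algebra $A=\C[L]$ and fraction field $F$. It also has an algebra $A'$ of functions on a quotient group $X$ of $\fh$, into which $L$ embeds. To $p\in A'$ belongs a differential or difference operator $\partial_p$ with $\partial_pe^\mu=p(\mu)e^\mu$. We write
\[
\D=\bigoplus_{w\in W_0}F\,\partial_{A'}\,w
\]
for the algebra of differential-reflection or difference-reflection operators. Its elements are determined by their action on $A$. The complex multiplicities form a vector space $\K$, and $\rho_k=\frac12\sum_{\alpha>0}k^0(\alpha)\alpha$. The Zariski topology of $\K$ is taken with respect to a ring of functions $\C[\K]$ given below.

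\subsection{Dunkl--Cherednik operators}
Here $L=P$, $X=\fh$, $A'=S(\fh)$, and $\C[\K]$ is the polynomial ring. The commuting operators
\[
T_\xi(k)=\partial_\xi+\sum_{\beta\in R_+}k(\beta)(\xi,\beta)\frac{1}{1-e^{-\beta}}(1-r_\beta)-(\xi,\rho_k),\qquad\xi\in\fh,
\]
define $T_p(k)$ for $p\in A'$. We put $Y_p(k)=T_p(k)$ and $H_w(k)=w$.

\subsection{Cherednik operators}\label{sec:cherednik}
We follow \cite{Mac03}. Fix $q\in(0,1)$ and let $R$ be reduced. The cases are:
\begin{itemize}
\item[] \textbf{Case 1}: $L=P$, $L'=P^\vee$, and $u_\alpha=1$;
\item[] \textbf{Case 2}: $L=L'=P^\vee$ and $u_\alpha=2/(\alpha,\alpha)$;
\item[] \textbf{Case 3}: $R=\{\pm2\epsilon_i,\pm\epsilon_i\pm\epsilon_j\}$, $L=L'=\Z^n$, and $u_\alpha=2/(\alpha,\alpha)$.
\end{itemize}
The indivisible affine roots form the set $S_1=\{u_\alpha(\alpha+r)\mid\alpha\in R,\ r\in\Z\}$, with simple roots $a_0,\dots,a_n$. We put $e^{\mu+r}=q^re^\mu$. The group $W=W_0\ltimes t(L')$ has a length function $\ell$ and acts by $t(\lambda)e^\mu=q^{-(\lambda,\mu)}e^\mu$. The algebra $A'$ is spanned by the functions $y^\lambda(x)=q^{-(\lambda,x)}$ with $\lambda\in L'$, and $X$ is the corresponding torus. Thus $\partial_{y^\lambda}=t(\lambda)$. We abbreviate $y_\alpha=y^{\alpha^\vee}$.

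We call the roots $\pm2\epsilon_i$ of Case 3 special, and all other roots ordinary. A multiplicity is a $W$-invariant function on the affine roots, and $\C[\K]$ is the ring of Laurent polynomials in the $q^{k(a)/4}$. For ordinary $\alpha$, put $k^0(\alpha)=k(u_\alpha\alpha)$ and $t_\alpha=q^{k^0(\alpha)}$. In Case 3, let $k_1,\dots,k_4$ be the values of $k$ on the affine roots $\epsilon_1$, $2\epsilon_1$, $\epsilon_1+\frac12$, $2\epsilon_1+1$. In these coordinates, let
\[
b_1=\tfrac12(1,1,1,1),\quad b_2=\tfrac12(1,1,-1,-1),\quad b_3=\tfrac12(1,-1,1,-1),\quad b_4=\tfrac12(1,-1,-1,1),
\]
and put $k_j'=(k,b_j)$ and $k^0(\pm2\epsilon_i)=k_1'$. In all cases, our $\rho_k$ is the $\rho_{k'}$ of \cite{Mac03}. The Askey--Wilson parameters and their duals are
\[
(\theta_1,\dots,\theta_4)=(q^{k_1},-q^{k_2},q^{k_3+\frac12},-q^{k_4+\frac12}),\qquad (t_1,\dots,t_4)=(q^{k'_1},-q^{k'_2},q^{k'_3+\frac12},-q^{k'_4+\frac12}).
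\]
They satisfy
\begin{equation}\label{eq:dual}
\theta_1\theta_2\theta_3\theta_4=qt_1^2,\qquad \theta_1\theta_j=t_1t_j\quad(j=2,3,4).
\end{equation}
With $\eta=\pi i/\log q$, let $\fS_4$ act on $\K$ by permuting $k_1$, $k_2+\eta$, $k_3+\frac12$, $k_4+\frac12+\eta$. This action permutes the $\theta_j$ and fixes $\rho_k$ and $t_1$.

The lattice $\K_\Z$ consists of the $l\in\K$ such that $l^0(\alpha)=u_\alpha N_\alpha$ for ordinary $\alpha$ and, in Case 3, $(l_1,\dots,l_4)=\sum_jN_jb_j$, with all $N_\alpha,N_j\in\Z$. It is stable under permutations of $l_1,\dots,l_4$, and $\rho_l\in L$ for $l\in\K_\Z$.

For $a\in S_1$, with $k(2a)=0$ if $2a$ is not an affine root, put
\[
\tau_a=q^{\frac12(k(a)+k(2a))},\qquad\bfc_a=\frac{(1-q^{k(a)}e^a)(1+q^{k(2a)}e^a)}{\tau_a(1-e^{2a})}.
\]
The basic representation of the affine Hecke algebra is given by $T_i=\tau_{a_i}+\bfc_{a_i}(r_i-1)$. The standard basis acts by
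\begin{equation}\label{eq:Tw}
T(w)=\Big(\prod_{a\in S_1^+\cap wS_1^-}\big(\bfc_a+(\tau_a-\bfc_a)r_a\big)\Big)w,\qquad w\in W,
\end{equation}
where the factors are ordered by a reduced expression. The commuting operators $Y_{y^\lambda}(k)=Y^\lambda(k)$ are determined by $Y^\lambda(k)=T(t(\lambda))$ for dominant $\lambda$. For $w=r_{i_1}\cdots r_{i_N}\in W_0$ reduced, we put $H_w(k)=H_{i_1}\cdots H_{i_N}$ with $H_i=\tau_{a_i}T_i$.

\subsection{Hecke algebras and orthogonal polynomials}
The following facts can be found in \cite{Opd95,Opd00} and \cite[Ch.4, Ch.5]{Mac03}. The $H_w(k)$ span an algebra $\fH_0(k)$. Together with the $Y_p(k)$, they generate the graded or affine Hecke algebra $\fH(k)\cong\fH_0(k)\otimes A'$, which preserves $A$. The operators $Y_p(k)$ with $p\in A'^{W_0}$ are central in $\fH(k)$, and
\begin{equation}\label{eq:commute}
Y_pH_w\in H_wY_{w^{-1}p}+\sum_{v<w}H_vY_{A'}.
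\end{equation}

A linear character $\eps$ of $W_0$ gives a character $\eps_k$ of $\fH_0(k)$. In the $q$-case, $\eps_k(H_i)$ is $\tau_{a_i}^2$ if $\eps(r_i)=1$, and $-1$ otherwise. Let $U_\eps(k)\in\fH_0(k)$ be the element with $H_iU_\eps=\eps_k(H_i)U_\eps$ for all $i$ in which $H_{w_0}$ has coefficient $1$. A function $f$ satisfies $H_if=\triv_k(H_i)f$ if and only if $r_if=f$.

For $\alpha\in R^0$, define $\pi_\alpha,\sfn^\eps_\alpha(k)\in A'$ as follows:
\[
\begin{array}{l|c|c|c}
&\pi_\alpha&\sfn_\alpha^\eps\text{ if }\eps(r_\alpha)=1&\sfn_\alpha^\eps\text{ if }\eps(r_\alpha)=-1\\\hline
\text{Heckman--Opdam}&\alpha^\vee&\alpha^\vee-k^0(\alpha)&-\alpha^\vee-k^0(\alpha)\\
\text{ordinary }\alpha&1-y_\alpha&1-t_\alpha y_\alpha&y_\alpha-t_\alpha\\
\text{special }\alpha&1-y_\alpha^2&(1-t_1y_\alpha)(1-t_2y_\alpha)&(y_\alpha-t_1)(y_\alpha-t_2)
\end{array}
\]
By the Bernstein--Lusztig relations, the representation of $\fH(k)$ induced from $\eps_k$ is realized on $A'$ by
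\begin{equation}\label{eq:induced}
\iota^\eps_k(Y_p)=p,\qquad\iota_k^\eps(H_i)=\eps_k(H_i)+\frac{\sfn^\eps_{-\alpha_i}(k)}{\pi_{-\alpha_i}}(r_i-1).
\end{equation}
We regard $\iota_k^\eps$ as a homomorphism to $\operatorname{Frac}(A')\rtimes W_0$.

Call $x\in X$ non-resonant if $wx-x\notin L$ for all $w\neq e$, and call $k$ generic if $\rho_k$ is non-resonant. Both conditions exclude a countable union of proper closed subsets. For generic $k$, the points $r_k(\mu)=\mu-v(\mu)^{-1}\rho_k$ are distinct in $X$. The polynomials $E_\mu(k)=e^\mu+\text{lower-order terms}$ then form a basis of $A$, and $Y_p(k)E_\mu(k)=p(r_k(\mu))E_\mu(k)$. With $\mu_-=v(\mu)\mu$, we have:
\begin{itemize}
\item[(E1)] The exponents of $E_\mu$ lie in the convex hull of $W_0\mu$, and $e^{\mu_-}$ occurs only if $\mu=\mu_-$.
\item[(E2)] $H_iE_\mu\in\C E_{r_i\mu}+\C E_\mu$, and the coefficient of $E_{r_i\mu}$ is $1$ if $(\mu,\alpha_i)>0$.
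\end{itemize}

The algebra $A'$ is free over $A'^{W_0}$, by the theorems of Chevalley and Pittie--Steinberg \cite{Ste75}. Moreover, there are $p_j,p_j'\in A'$ such that
\begin{equation}\label{eq:casimir}
\sum_j(wp_j)\,p_j'=\delta_{e,w}\prod_{\alpha>0}\pi_\alpha,\qquad w\in W_0,
\end{equation}
see \cite[Lem.3.9]{Opd95} and \cite[Lem.3.1, Lem.4.12]{vHvP26}.

\subsection{Symmetric shift operators}
Let $\eps$ be a linear character and $O=\{\alpha\in R^0\mid\eps(r_\alpha)=-1\}$. In the Heckman--Opdam case, let $l_\eps$ be the indicator function of $O$. In the $q$-case, let $l_\eps\in\K_\Z$ have the coordinates $N_\alpha=1$ for ordinary $\alpha\in O$, and $N_1=N_2=1$ if $O$ contains the special roots, with all other coordinates $0$. Put
\[
\delta_{\eps,k}=e^{-\rho_{l_\eps}}\prod_{\alpha\in O\cap R_+}\delta_\alpha,
\]
where $\delta_\alpha$ equals $1-e^\alpha$, $1-t_\alpha e^{u_\alpha\alpha}$, and $(1-\theta_1e^{\alpha/2})(1-\theta_2e^{\alpha/2})$ for the three rows of the table above. We use three results from the symmetric theory. Each is needed only for $k$ in a Zariski-dense set.

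\begin{itemize}
\item[(S1)] \emph{Shift principle} (\cite[Thm.5.8]{Opd00}, \cite[\S5.8]{Mac03}, \cite[Prop.2.5, Prop.4.9]{vHvP26}). We have $U_\eps(k)A=\delta_{\eps,k}A^{W_0}$, and $Y_p(k)(\delta_{\eps,k}f)=\delta_{\eps,k}Y_p(k+l_\eps)f$ for $f\in A^{W_0}$ and $p\in A'^{W_0}$.
\item[(S2)] \emph{Contiguity} (\cite{Opd88}, \cite[\S\S3.3--3.4]{HeSc94}). In the Heckman--Opdam case of type $BC_n$, let $l_*$ take the values $2,-1,0$ on $\epsilon_i$, $2\epsilon_i$, $\epsilon_i\pm\epsilon_j$. There are differential operators $G_\pm(k)$, polynomial in $k$ and with poles only along the hypersurfaces $e^\alpha=1$, that act on the monic symmetric polynomials by
\[
G_\pm(k)P_\lambda(k)=g_\pm(\lambda+\rho_k)P_\lambda(k\pm l_*),\qquad g_\pm(x)=\prod_{i=1}^n\big(x_i-\tfrac12\mp\tfrac12k(\epsilon_1)\big).
\]
\item[(S3)] \emph{Symmetry} (\cite{Koo92}, \cite[\S5.3]{Mac03}). In Case 3, the polynomials $P_\lambda(k)$ are symmetric in $\theta_1,\dots,\theta_4$. As their eigenvalues are $p(\lambda+\rho_k)$, the operators $Y_p(k)$ and $Y_p(\varsigma k)$ agree on $A^{W_0}$ for $p\in A'^{W_0}$ and $\varsigma\in\fS_4$.
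\end{itemize}


\section{Leading terms of non-symmetric shift operators}\label{sec:leading}

This section applies to both theories. We study the right $A'$-module
\[
\Sh(m,k)=\{S\in\D\mid SY_p(k)=Y_p(m)S\text{ for all }p\in A'\}.
\]

\subsection{Leading terms}
Order $L$ totally by pairing with a sufficiently general strictly dominant vector. The least exponent of a Laurent polynomial defines a valuation $F^\times\to L$, with valuation ring $\cO$. For $\sigma\in L$, let $\D_{\ge\sigma}$ and $\D_{>\sigma}$ be spanned by the operators $f\partial_pw$ in which $f$ has valuation $\ge\sigma$ and $>\sigma$, respectively.

\begin{lemma}\label{lem:pbw}
The following hold for every $k$.
\begin{enumerate}[(i)]
\item $\D_{\ge\sigma}$ and $\D_{>\sigma}$ are stable under $\cO$ and $\partial_{A'}$ on the left, and under $\fH(k)$ on the right.
\item Multiplication $\cO\otimes\fH(k)\to\D_{\ge0}$ is bijective, and $W_0\subset\cO\,\fH_0(k)$. In particular, $\D\cong F\otimes\fH_0(k)\otimes A'$ is a free right $A'$-module.
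\item $Y_p(k)\equiv\partial_{p(\cdot-\rho_k)}$ modulo $\D_{>0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $\partial_p$ do not lower valuations, which gives the stability on the left. The ring $\cO_0=\bigcap_{w\in W_0}w\cO$ is stable under $W_0$ and $\partial_{A'}$, and it contains all $(1-e^\beta)^{-1}$ and $\bfc_a^{\pm1}$. Hence the operators with coefficients in $\cO_0$ form an algebra that contains $\fH(k)$. Right multiplication by this algebra preserves $\D_{\ge\sigma}$ and $\D_{>\sigma}$, which proves (i).

In the Heckman--Opdam case, $Y_p(k)w$ equals $\partial_pw$ plus terms of lower order. In the $q$-case, \eqref{eq:Tw} shows that $T(w)\in\cO_0^\times w+\sum_{v<w}\cO_0v$. This triangularity gives (ii).

By (i), the $p$ that satisfy (iii) form a subalgebra that is closed under inverting units of $A'$. In the Heckman--Opdam case it contains $\fh$, because $(1-e^{-\beta})^{-1}$ has positive valuation for $\beta\in R_+$. In the $q$-case, let $\lambda$ be dominant. The roots in \eqref{eq:Tw} for $w=t(\lambda)$ are the $a=u_\alpha(-\alpha+r)$ with $\alpha>0$ and $1\le r\le(\lambda,\alpha)$. For these roots $\tau_a-\bfc_a$ has positive valuation, and $\prod_a\tau_a=q^{(\lambda,\rho_k)}$. Thus $Y^\lambda(k)\equiv q^{(\lambda,\rho_k)}t(\lambda)$, as required.
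\end{proof}

Let $\fp$ be an ideal of $A'$, and let $J=\D\,Y_\fp(k)$. Suppose that $D\in\D$ satisfies $wD\in\D_{\ge\sigma}+J$ for all $w\in W_0$. By Lemma \ref{lem:pbw}(i), we then have $\D_{\ge0}D\subset\D_{\ge\sigma}+J$ and $\D_{>0}D\subset\D_{>\sigma}+J$. By Lemma \ref{lem:pbw}(ii), the congruence
\[
hD\equiv e^\sigma\Lambda_D(h)\mod\D_{>\sigma}+J
\]
defines a linear map $\Lambda_D:\fH(m)\to\fH(k)/\fH(k)Y_\fp(k)$. We call it the leading term of $D$, and we take $\fp=0$ unless stated otherwise. Using Lemma \ref{lem:pbw}(iii) for $m$ and for $k$, together with $\partial_pe^\sigma=e^\sigma\partial_{p(\cdot+\sigma)}$, we obtain
\begin{equation}\label{eq:left}
\Lambda_D(Y_p(m)h)=Y_{p(\cdot+\sigma+\rho_k-\rho_m)}(k)\,\Lambda_D(h).
\end{equation}
If $D\in\Sh(m,k)$, then $\Lambda_D$ is also right $A'$-linear.

\begin{proposition}\label{prop:leading}
Let $S\in\Sh(m,k)$ be non-zero.
\begin{enumerate}[(i)]
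\item There is a unique $\sigma\in L$ with $\sigma=\rho_m-\rho_k$ in $X$, and $wS\in\D_{\ge\sigma}$ for all $w\in W_0$.
\item There are $h_w(S)\in A'$, not all zero, such that $\Lambda_S(H_w)\in H_wY_{h_w(S)}+\sum_{v<w}H_vY_{A'}$.
\item If all $h_w(S)$ vanish at a non-resonant point $x$ with maximal ideal $\fp$, then $S\in\D\,Y_\fp(k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fp$ be any prime ideal with $S\notin J$. Let $\sigma_\fp$ be the largest element of $L$ such that all $wS$ lie in $\D_{\ge\sigma_\fp}+J$, and let $\Lambda$ be the associated leading term. It is non-zero because $W_0\subset\cO\,\fH_0(m)$. Choose $w$ minimal with $\Lambda(H_w)\neq0$. Write $\Lambda(H_w)=\sum_vH_vY_{g_v}$, and choose $v$ maximal with $g_v\notin\fp$. We compute the coefficient of $H_v$ in $\Lambda(Y_pH_w)$ in two ways, using \eqref{eq:commute} and \eqref{eq:left}. After cancelling $g_v$, we find that $p(wx)=p(vx+\sigma_\fp+\rho_k-\rho_m)$ for all $p\in A'$ and all zeros $x$ of $\fp$. Hence
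\begin{equation}\label{eq:exponent}
wx=vx+\sigma_\fp+\rho_k-\rho_m\qquad\text{for all zeros $x$ of $\fp$}.
\end{equation}

For $\fp=0$, this forces $v=w$ and $\sigma_0=\rho_m-\rho_k$. This proves (i), and it shows that $H_w$ occurs in $\Lambda_S(H_w)$ for some $w$.

We prove the triangularity in (ii) by induction on $w$. Suppose that $H_v$ occurs in $\Lambda_S(H_w)$ with $v\not\le w$, and take $v$ maximal with this property. By induction, $H_v$ does not occur in $\Lambda_S(H_{w'})$ for $w'<w$. The same comparison of coefficients then gives $w^{-1}p=v^{-1}p$ for all $p$, which is absurd.

Finally, let $x$ be non-resonant and suppose that $S\notin\D\,Y_\fp(k)$. Then \eqref{eq:exponent} reads $wx=vx+\sigma_\fp-\sigma$, so that $v=w$ and $\sigma_\fp=\sigma$. Thus $\Lambda$ is the reduction of $\Lambda_S$ modulo $\fp$, and $h_w(S)(x)=g_w(x)\neq0$.
\end{proof}

The maps $h_w$ are right $A'$-linear, and by (ii) they determine $S$. They are the shift factors of $S$ in the various Weyl chambers.

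\begin{lemma}\label{lem:factor}
Let $k$ be generic, and let $S\in\Sh(m,k)$ be non-zero with $SA\subset A$. Let $\mu\in L$, $w=v(\mu)$, and $\nu=\mu+w^{-1}\sigma$. Then
\[
SE_\mu(k)=h_w(S)(r_k(\mu))\,E_\nu(m).
\]
If this is non-zero, then $v(\nu)=w$.
\end{lemma}

\begin{proof}
By (E1), (E2), and the minimality of $w$, the coefficient of $e^{\mu_-}$ in $H_vE_\mu(k)$ is $1$ for $v=w$ and $0$ for $v<w$. By (E1), an element of $\D_{>\sigma}$ maps $E_\mu(k)$ to a function of valuation $>\sigma+\mu_-$. Therefore, the coefficient of $e^{\sigma+\mu_-}$ in $H_w(m)SE_\mu(k)$ equals $h_w(S)(r_k(\mu))$. This settles the case $SE_\mu(k)=0$.

Otherwise, since $m$ is generic too, $SE_\mu(k)=cE_{\nu'}(m)$ with $r_m(\nu')=r_k(\mu)$. This equation reads $\nu'-v(\nu')^{-1}(\rho_k+\sigma)=\mu-w^{-1}\rho_k$. As $\rho_k$ is non-resonant, it forces $v(\nu')=w$ and $\nu'=\nu$. Then $\nu_-=\sigma+\mu_-$, so the coefficient above also equals $c$.
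\end{proof}

\subsection{Regular families and division}
Let $\cR$ be the localization of $A\otimes\C[\K]$ at the binomials $1-ce^\mu$, where $c\in\C[\K]^\times$ and $\mu\neq0$. Let $\D_\cR$ be the algebra of operators with coefficients in $\cR$. The triangularity in the proof of Lemma \ref{lem:pbw} shows that $\D_\cR$ is spanned over $\cR$ by the operators $H_wY_p$.

An element of $\cR$ can be specialized at every $k$, and it has an expansion in increasing exponents with coefficients in $\C[\K]$. Those of its specializations that lie in $A$ have their support in one finite set, as is seen from Newton polytopes. Hence, if it specializes into $A$ on a Zariski-dense set, then it does so everywhere.

Let $\gamma$ be a translation of $\K$, in Case 3 possibly composed with an element of $\fS_4$. We call $G\in\D_\cR$ a \emph{regular family} if $G(k)\in\Sh(\gamma k,k)$ and $G(k)A\subset A$ for all $k$. By the preceding remarks, it suffices to check this on a Zariski-dense set, and $h_w(G)\in A'\otimes\C[\K]$. We say that $G$ has \emph{type} $[\phi_\alpha\mid\psi_\alpha]$ if
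\[
h_w(G)=\prod_{\alpha>0,\ w\alpha>0}\phi_\alpha\prod_{\alpha>0,\ w\alpha<0}\psi_\alpha,\qquad w\in W_0.
\]
Regular families can be composed. The points $r_k(\mu)$ with $v(\mu)=w$ are Zariski dense in $X$, so Lemma \ref{lem:factor} gives
\begin{equation}\label{eq:mult}
h_w\big(G'(\gamma k)G(k)\big)=h_w(G'(\gamma k))\,h_w(G(k)).
\end{equation}
In particular, types multiply entry by entry.

\begin{proposition}[Division theorem]\label{prop:division}
Let $G$ be a regular family, and let $f\in A'\otimes\C[\K]$ divide all $h_w(G)$.
\begin{enumerate}[(i)]
\item Suppose that $f(x,\cdot)\not\equiv0$ for every $x\in X$. Then $G=\tilde GY_f$ with $\tilde G\in\D_\cR$, each $\tilde G(k)$ is a shift operator, and $h_w(\tilde G)=h_w(G)/f$. In the Heckman--Opdam case, this remains true if $\K$ is replaced by an affine subspace.
\item Suppose in addition that $k\mapsto f(r_k(\mu),k)$ does not vanish identically for any $\mu\in L$. Then $\tilde G$ is a regular family.
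\end{enumerate}
\end{proposition}

\begin{proof}
The proof of (i) will not use that $G$ preserves $A$. By induction, we may thus assume that $f$ is irreducible. With a common denominator $b$, write
\[
G=b^{-1}\sum_{\mu,w}e^\mu H_wY_{g_{\mu,w}},\qquad g_{\mu,w}\in A'\otimes\C[\K].
\]
By Proposition \ref{prop:leading}(iii) and Lemma \ref{lem:pbw}(ii), every $g_{\mu,w}$ vanishes at the points $(x,k)$ of the hypersurface $\{f=0\}$ with $x$ non-resonant. This hypersurface dominates $X$, since otherwise it would contain a fiber $\{x\}\times\K$. Its points with resonant $x$ thus lie in countably many proper closed subsets, and the remaining points are Zariski dense. So $f$ divides all $g_{\mu,w}$, which defines $\tilde G$. As $\D$ is a free $A'$-module, $\tilde G(k)$ is a shift operator whenever $f(\cdot,k)\neq0$, and hence for all $k$. The formula for $h_w(\tilde G)$ follows from the $A'$-linearity of $h_w$.

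For (ii), consider the generic $k$ such that $f(r_k(\mu),k)\neq0$ for all $\mu$. They are Zariski dense, and for them $\tilde G(k)E_\mu(k)=f(r_k(\mu),k)^{-1}G(k)E_\mu(k)$ lies in $A$.
\end{proof}

We call $f$ \emph{admissible} if it satisfies both hypotheses. Products of admissible elements are admissible.

\begin{lemma}\label{lem:admissible}
For $\alpha>0$, the element $\sfn^\triv_\alpha$ is admissible. If $\alpha$ is special, then so are $1-q^rt_jy_\alpha$ and $y_\alpha-q^rt_j$ for $j\ge2$ and $r\in\Z$.
\end{lemma}

\begin{proof}
The first hypothesis is clear. For $j\ge2$, moving $k$ in the direction $b_j$ changes $t_j$ but not $r_k(\mu)$, which gives the second hypothesis. For real $k$, each of the remaining factors vanishes at $r_k(\mu)$ exactly when $(r_k(\mu),\alpha^\vee)=k^0(\alpha)$. If this holds at $k=0$, then $(\mu,\alpha)=0$, so that $v(\mu)\alpha>0$. The left-hand side is then negative for $k>0$, and the equation fails.
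\end{proof}

\subsection{From symmetric to non-symmetric operators}
For the operators $B$ that come from (S1), the formula for $S$ below is the construction of \cite{vHvP26}. We need it for more general $B$.

\begin{proposition}\label{prop:transfer}
Let $\eps,\eps'$ be linear characters, let $\sigma=\rho_m-\rho_k\in L$, and let $g\in A'$. Suppose that $B\in\D$ satisfies
\begin{enumerate}[(a)]
\item $H_i(m)B=\eps'_m(H_i)B$ for all $i$;
\item $Y_p(m)B=BY_p(k)$ for all $p\in A'^{W_0}$;
\item $B\equiv e^\sigma Y_g(k)U_\eps(k)$ modulo $\D_{>\sigma}$.
\end{enumerate}
Then $S=\sum_jY_{p_j}(m)BY_{p_j'}(k)$ lies in $\Sh(m,k)$, and
\[
h_w(S)=(w^{-1}g)\prod_{\alpha>0,\ w\alpha>0}\sfn^\eps_\alpha(k)\prod_{\alpha>0,\ w\alpha<0}\sfn^{\eps'}_\alpha(m).
\]
\end{proposition}

\begin{proof}
By (b), the map $p\otimes p'\mapsto Y_p(m)BY_{p'}(k)$ is well defined on $A'\otimes_{A'^{W_0}}A'$. By freeness and Galois theory, this ring embeds into $\prod_{w\in W_0}A'$ through $p\otimes p'\mapsto((wp)p')_w$. By \eqref{eq:casimir}, the element $\sum_jp_j\otimes p_j'$ is therefore annihilated by all $p\otimes1-1\otimes p$. This says that $S\in\Sh(m,k)$.

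Write $\iota=\iota_k^\eps$ and $\iota'=\iota_m^{\eps'}$, and place coefficients to the right of group elements. By \eqref{eq:induced}, $\iota(H_w)$ involves only elements $v\le w$, and the coefficient of $w$ is $\prod_{\alpha>0,\,w\alpha<0}\sfn_\alpha^\eps(k)/\pi_\alpha$. The same holds for $\iota'(H_w)=\sum_vvf_v$, with $\eps'$ and $m$ in place of $\eps$ and $k$. Moreover, \eqref{eq:induced} gives $(r_i-1)\iota(U_\eps)=0$, so that
\[
\iota(U_\eps)=\Big(\sum_{v\in W_0}v\Big)\prod_{\alpha>0}\frac{\sfn_\alpha^\eps(k)}{\pi_\alpha}.
\]

By (a) and Lemma \ref{lem:pbw}(ii), we have $W_0B\subset\cO B\subset\D_{\ge\sigma}$, so $\Lambda_B$ is defined. Also by (a), we have $H_w(m)Y_p(m)B=Y_{\iota'(H_w)p}(m)B$. Now (c) and \eqref{eq:left} give
\[
\Lambda_S(H_w)=\sum_jY_{\iota'(H_w)p_j}Y_gU_\eps Y_{p_j'}.
\]
Applying $\iota$ and using \eqref{eq:casimir}, we obtain
\[
\iota(\Lambda_S(H_w))=\sum_vv\,f_v\,(v^{-1}g)\prod_{\alpha>0}\sfn_\alpha^\eps(k).
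\]
By Proposition \ref{prop:leading}(ii), the coefficient of $w$ on the left is $h_w(S)\prod_{\alpha>0,\,w\alpha<0}\sfn_\alpha^\eps(k)/\pi_\alpha$. Inserting the value of $f_w$ gives the formula.
\end{proof}

\begin{corollary}\label{cor:characters}
For each $\eps$, there are regular families with shifts $l_\eps$ and $-l_\eps$ whose types are
\[
[\sfn^\eps_\alpha(k)\mid\sfn_\alpha^\triv(k+l_\eps)]\qquad\text{and}\qquad[\sfn^\triv_\alpha(k)\mid\sfn_\alpha^\eps(k-l_\eps)]
\]
on the roots with $\eps(r_\alpha)=-1$, and $[1\mid1]$ on the other roots.
\end{corollary}

\begin{proof}
Take $B=\delta_{\eps,k}^{-1}U_\eps(k)$ or $B=\delta_{\eps,k-l_\eps}U_\triv(k)$. By (S1), these operators preserve $A$ and satisfy the hypotheses of Proposition \ref{prop:transfer} with $g=1$, for the pairs of characters $(\eps,\triv)$ and $(\triv,\eps)$. We obtain regular families that have the displayed types on all roots. If $\eps(r_\alpha)=1$, then both entries equal $\sfn_\alpha^\triv(k)$. We remove these factors by Proposition \ref{prop:division} and Lemma \ref{lem:admissible}.
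\end{proof}

\subsection{Fundamental shift operators}
In both theories, uniqueness will follow from a dimension count.

\begin{lemma}\label{lem:free}
Suppose that $\D$ and $A'$ have exhaustive filtrations $(\D^N)_{N\ge0}$ and $(A'_N)_{N\ge0}$ such that $\D^MY_{A'_N}(k)\subset\D^{M+N}$, the dimension of $A'_N$ grows polynomially, and
\[
\dim\big(\Sh(m,k)\cap\D^N\big)\le\dim A'_N.
\]
Then each non-zero $S\in\Sh(m,k)$ equals $S_0Y_g(k)$, where $S_0$ is fundamental and $g$ divides all $h_w(S)$.
\end{lemma}

\begin{proof}
If $\Sh(m,k)\cap\D^M$ contained two $A'$-independent elements, then $2\dim A'_N\le\dim A'_{N+M}$ would hold for all $N$. This contradicts polynomial growth, so $\Sh(m,k)$ has rank at most one.

The ring $A'$ is a unique factorization domain. Let $g$ be the greatest common divisor of the coordinates of $S$ in the free module $\D$, and write $S=S_0Y_g(k)$. Then $S_0\in\Sh(m,k)$ and $h_w(S)=h_w(S_0)g$. Any $S'\in\Sh(m,k)$ satisfies $S'Y_f(k)=S_0Y_{f'}(k)$ for some $f\neq0$ and $f'$. The coordinates of $S_0$ are coprime, so $f$ divides $f'$, and $S'=S_0Y_{f'/f}(k)$.
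\end{proof}


\section{Shift operators for non-symmetric Heckman--Opdam polynomials}\label{sec:HO}

\subsection{Existence and uniqueness}
For integral $l$, put $\Delta_l=e^{-\rho_l}\prod_{\beta\in R_+}(1-e^\beta)^{l(\beta)}\in F$. We write
\begin{equation}\label{eq:dunkl}
T_\xi(k)=\partial_\xi+a_\xi(k)-\sum_{\beta\in R_+}\frac{k(\beta)(\xi,\beta)}{1-e^{-\beta}}r_\beta,\qquad a_\xi(k)=\frac12\sum_{\beta\in R_+}k(\beta)(\xi,\beta)\frac{1+e^{-\beta}}{1-e^{-\beta}},
\end{equation}
and note that $\partial_\xi\Delta_l=a_\xi(l)\Delta_l$.

\begin{lemma}\label{lem:symbol}
Let $S\in\Sh(k+l,k)$ be non-zero of order $N$. Then $l$ is integral, and $S=\Delta_l^{-1}\partial_p+\text{terms of order}<N$ for a homogeneous $p\in S(\fh)$ of degree $N$. Moreover, $N=\deg h_e(S)$.
\end{lemma}

\begin{proof}
Write $S=\sum_wS_ww$, and let $s_w\in F\otimes S^N(\fh)$ be the symbol of order $N$ of $S_w$. The terms of order $N+1$ in $T_\xi(k+l)S=ST_\xi(k)$ give $(\xi-w\xi)s_w=0$. Hence $s_w=0$ for $w\neq e$. The terms of order $N$ without a reflection then give
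\[
\partial_\xi s_e+a_\xi(l)s_e=0.
\]
For $\alpha\in R^0$, take a component of $\{e^\alpha=1\}$, with $e^{\alpha/2}=-1$ on it if $\alpha/2\in R$. By the differential equation, a non-zero coefficient of $s_e$ has order $-l(\alpha)$ along this component, so $l(\alpha)\in\Z$. By Proposition \ref{prop:leading}(i), we have $\rho_l\in P$, that is, $l^0(\alpha)\in\Z$. Thus $l$ is integral, and the differential equation gives $s_e=\Delta_l^{-1}p$.

Finally, $S\equiv e^{\rho_l}\partial_{h_e(S)(\cdot-\rho_k)}$ modulo $\D_{>\rho_l}$. Since $\Delta_l^{-1}$ has the lowest term $e^{\rho_l}$, the part of top degree of $h_e(S)$ is $p$.
\end{proof}

\begin{theorem}\label{thm:HO}
The module $\Sh(k+l,k)$ is free of rank one if $l$ is integral, and zero otherwise. For integral $l$, there is a unique regular family $\G(l,k)$ with shift $l$ and type $[\Phi^+_\alpha\mid\Phi^-_\alpha]$. It satisfies \eqref{eq:action} for generic $k$, and for every $k$ it has order $\sum_{\alpha>0}\max\{|l(\alpha)|,|\hat l(\alpha)|\}$.
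\end{theorem}

\begin{proof}
The integral multiplicities have a basis that consists of the $l_\eps$ supported on a single orbit, together with $l_*$ in type $BC_n$. For $l=\pm l_\eps$, the family from Corollary \ref{cor:characters} has the required type, up to an overall sign.

For $l=\pm l_*$, we have $l^0=0$ and $\rho_l=0$. The lowest term of $P_\lambda(k)$ is $e^{-\lambda}$. Comparing lowest terms in (S2) for a Zariski-dense set of $\lambda$, we find that $G_\pm(k)\equiv Y_g(k)$ modulo $\D_{>0}$, where $g(x)=g_\pm(-x)$. Hence Proposition \ref{prop:transfer} applies to $B=G_\pm(k)U_\triv$, with both characters trivial. It gives a regular family with $h_w=(w^{-1}g)\prod_{\alpha>0}\sfn^\triv_\alpha(k)$. We remove the product by Proposition \ref{prop:division}. On the roots $\alpha=2\epsilon_i$, the resulting type is
\[
\big[-\alpha^\vee-\tfrac12\mp\tfrac12k(\alpha/2)\ \big|\ \alpha^\vee-\tfrac12\mp\tfrac12k(\alpha/2)\big],
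\]
and it is $[1\mid1]$ on the other roots. Up to an overall sign, this is \eqref{eq:Phi}.

For general $l$, we compose these families along a shortest path from $0$ to $l$ and use \eqref{eq:mult}. Uniqueness follows from Proposition \ref{prop:leading}(ii), and \eqref{eq:action} from Lemma \ref{lem:factor}. For every $k$, the polynomial $\Phi^+_\alpha$ has degree $|l^0(\alpha)|+\frac12|l(\alpha/2)|=\max\{|l(\alpha)|,|\hat l(\alpha)|\}$. So $\G(l,k)\neq0$, and Lemma \ref{lem:symbol} gives its order. The same lemma shows that Lemma \ref{lem:free} applies to the filtrations by order and by degree. This proves the first statement.
\end{proof}

\subsection{The order of the fundamental shift operator}
By Lemma \ref{lem:symbol}, orders add under composition. So the fundamental operators are the non-zero shift operators of least order. We first bound this order from below.

\begin{lemma}\label{lem:lower}
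Let $S\in\Sh(m,k)$ and $p$ be as in Lemma \ref{lem:symbol}, and let $\alpha\in R^0_+$. Let $(a,b)$ be one of the pairs $(k(\alpha),m(\alpha))$ and $(\hat k(\alpha),\hat m(\alpha))$. Then $(\alpha^\vee)^{d(a,b)}$ divides $p$.
\end{lemma}

\begin{proof}
Choose a point $\zeta_0$ of the torus $\operatorname{Spec}A$ at which $e^\alpha=1$, and $e^\beta\neq1$ for all roots $\beta$ that are not proportional to $\alpha$. If $\alpha/2\in R$, we take $e^{\alpha/2}(\zeta_0)=-1$ for the first pair and $e^{\alpha/2}(\zeta_0)=1$ for the second. For $\zeta\in W_0\zeta_0$, let $\alpha_\zeta\in R^0_+$ be the root with $e^{\alpha_\zeta}(\zeta)=1$.

Represent $f\partial_gw$ by the matrix, indexed by $W_0\zeta_0$, with the entries $f(\zeta\exp z)\partial_gw$ in the positions $(\zeta,w^{-1}\zeta)$. This assignment is multiplicative. Expand the coefficients in homogeneous rational functions of $z\in\fh$, and give $z$ degree $1$ and $\partial_\xi$ degree $-1$. The part of lowest degree of $T_\xi(k)$ is diagonal, with the entries
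\[
\partial_\xi+a\frac{(\xi,\alpha_\zeta)}{(z,\alpha_\zeta)}(1-r_{\alpha_\zeta}),
\]
and likewise for $T_\xi(m)$ with $b$ in place of $a$. Each entry of the part of lowest degree of $S$ intertwines two such systems.

Take a non-zero entry, of order $N'\le N$. The symbol computation from Lemma \ref{lem:symbol} shows that its terms of order $N'$ involve only $w=e$, so that it is a diagonal entry. It also shows that their coefficients are multiples of $(z,\alpha_\zeta)^{a-b}$. So the lowest degree of $S$ is $a-b-N'$. On the other hand, the $(\zeta_0,\zeta_0)$-entry of $S$ contains a non-zero multiple of $(z,\alpha)^{a-b}\partial_p$, which has degree $a-b-N$. Hence $N'=N$, and this term is the top-order term of the $(\zeta_0,\zeta_0)$-entry $S'$ of the part of lowest degree.

The operator $S'$ commutes with $\partial_\xi$ for $\xi\perp\alpha$. It is therefore a polynomial in these derivatives, whose coefficients are homogeneous differential-reflection operators in the variable $u=(z,\alpha)$. Each coefficient intertwines $D(a)=\partial_u+au^{-1}(1-r_\alpha)$ with $D(b)$. Let $M$ be the multiplicity of $\alpha^\vee$ in $p$. Then one coefficient $S''$ has order $M$ and degree $-j$, where $j=M+b-a$, and its top-order term contains no reflection.

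Fix $\kappa=\pm1$, let $s$ run over the integers with $(-1)^s=\kappa$, and put $x=s+a-\frac12$. Then $S''u^s=Q(x)u^{s-j}$ for a non-zero polynomial $Q$. Put $\kappa'=(-1)^j\kappa$, $a'=a-\frac\kappa2$, and $b'=b-\frac{\kappa'}2$. Since $D(a)^2u^s=(x^2-a'^2)u^{s-2}$, the relation $D(b)^2S''=S''D(a)^2$ becomes
\[
Q(x)\big((x-M)^2-b'^2\big)=(x^2-a'^2)\,Q(x-2).
\]
Match the zeros on the two sides. Starting at $a'$ and at $-a'$, and moving through zeros of $Q$ in steps of $2$, we arrive at the two numbers $M\pm b'$ in some order. So either both numbers $M\pm(a'-b')$ or both numbers $M\pm(a'+b')$ lie in $2\Z_{\ge0}$.

Now $M-a'-b'=j+\frac12(\kappa+\kappa')-2b$, and $j+\frac12(\kappa+\kappa')$ is odd. Thus the second alternative requires $b\in\frac12+\Z$. If $a\notin\frac12+\Z$, we get $M\ge|a'-b'|$ for both $\kappa$, and averaging gives $M\ge|a-b|$. If $a\in\frac12+\Z$, we get $M\ge\big||a'|-|b'|\big|$ for both $\kappa$. Since $|a-\frac12|+|a+\frac12|=2|a|$, and likewise for $b$, averaging gives $M\ge\big||a|-|b|\big|$.
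\end{proof}

\begin{theorem}\label{thm:order}
Let $l=m-k$ be integral. The fundamental shift operator from $k$ to $m$ has order \eqref{eq:order}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:lower}, the order is at least \eqref{eq:order}. We construct a non-zero operator of at most this order. As orders add, we may assume that $l$ is supported on the roots proportional to those of one orbit $O\subset R^0$. Fix $\alpha\in O$. Call a pair in \eqref{eq:order} exceptional if it consists of elements of $\frac12+\Z$ with opposite signs. If neither pair of $\alpha$ is exceptional, then $\G(l,k)$ has the required order.

Suppose that both pairs are exceptional. Let $l'$ equal $-2k$ on the roots proportional to those of $O$, and $0$ elsewhere. Then $l'$ is integral. For $\beta\in R^0$, we have $r_\beta\Delta_{l'}=-\Delta_{l'}$ if $\beta\in O$, and $r_\beta\Delta_{l'}=\Delta_{l'}$ otherwise. By \eqref{eq:dunkl}, $\Delta_{l'}^{-1}$ is a shift operator of order $0$ from $k$ to $k+l'$. Replacing $k$ by $k+l'$ does not change \eqref{eq:order} and leads to the previous case.

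Suppose that exactly one pair is exceptional. Then $R$ has type $BC_n$ and $\alpha/2\in R$. The substitution $e^{\epsilon_i}\mapsto-e^{\epsilon_i}$ interchanges $k(\alpha)$ and $\hat k(\alpha)$ in $T_\xi(k)$, so we may assume that the exceptional pair is $(a,b)=(k(\alpha),m(\alpha))$. We let $k$ vary on the line on which only $k(\alpha/2)$ changes. With $z=\alpha^\vee$, and omitting the argument $\alpha$, formula \eqref{eq:Phi} reads
\[
\frac{\Phi_\alpha^+}{\Phi_\alpha^-}=\frac{\Gamma(m^0+z)\Gamma(m^1+z)}{\Gamma(k^0+z)\Gamma(k^1+z)}\cdot\frac{\Gamma(k^0+1-z)\Gamma(k^1-z)}{\Gamma(m^0+1-z)\Gamma(m^1-z)}.
\]
Here $k^0+k^1=\hat k+\frac12$ and $k^0-k^1=a-\frac12\in\Z$, and similarly for $m$. In each of the two fractions, pair the larger argument in the numerator with the larger one in the denominator, and the smaller with the smaller. Put $D_\pm=|b\pm\frac12|-|a\pm\frac12|$. Counting numerators and denominators together, the two fractions become products of
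\[
\tfrac12|\hat l+D_\mp|+\tfrac12|\hat l-D_\mp|=\max\{|\hat l|,|D_\mp|\}
\]
linear factors. As $a$ and $b$ have opposite signs, $D_+$ and $D_-$ are the numbers $|b|-|a|\pm1$ in some order. They have the parity of $\hat l$. So the total number of linear factors is $2M$, where $M=\max\{|\hat l|,d(a,b)\}$.

Since $\Phi^+_\alpha$ and $\Phi_\alpha^-$ have the same degree, they have a common factor $f_\alpha$ on our line with $\deg(\Phi_\alpha^+/f_\alpha)\le M$. Every linear factor of $f_\alpha$ involves $k(\alpha/2)$. By Proposition \ref{prop:division}(i), we can divide $\G(l,k)$ by $\prod_{\alpha\in O\cap R_+}f_\alpha$ on the whole line. By Lemma \ref{lem:symbol}, the quotient has order at most \eqref{eq:order}.
\end{proof}

This completes the proof of Theorem \ref{thm:a}. We now specialize to the shifts of \cite{vHvP26}.

\begin{corollary}\label{cor:conjecture}
Let $l=l_\eps$. For every $k$, the operator $\G_\pm^{(\eps)}(k)$ of \cite{vHvP26} equals, up to sign,
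\[
\G(\pm l,k)\prod_{\alpha>0,\ l(\alpha)=0}\big(T_{\alpha^\vee}(k)-k^0(\alpha)\big).
\]
The operator $\G(\pm l,k)$ has order $|\{\alpha>0\mid l(\alpha)=1\}|$. It is fundamental if and only if there is no $\alpha$ with $l(\alpha)=1$ and $k(\alpha)=\hat k(\alpha)=\mp\frac12$. In particular, \cite[Conj.3.19]{vHvP26} holds whenever $k^0$ and $(k\pm l)^0$ are non-negative.
\end{corollary}

\begin{proof}
Up to sign, $\G_\pm^{(\eps)}(k)$ is the operator that was divided in the proof of Corollary \ref{cor:characters}. The other statements follow from Theorems \ref{thm:HO} and \ref{thm:order}, because $d(a,a\pm1)$ is $0$ for $a=\mp\frac12$ and $1$ otherwise.
\end{proof}

Consequently, \cite[Prop.3.20]{vHvP26} holds unconditionally: up to sign, $\G(l_\eps,k)$ restricts to Heckman's forward shift operator on the invariants.


\section{Shift operators for non-symmetric Macdonald--Koornwinder polynomials}\label{sec:MK}

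\subsection{Uniqueness}
The role of the symbol is now played by the coefficients of maximal length.

\begin{lemma}\label{lem:top}
Suppose that $\Sh(m,k)\neq0$.
\begin{enumerate}[(i)]
\item The conclusion of Lemma \ref{lem:free} holds.
\item There are $\varsigma\in\fS_4$ and $l\in\K_\Z$ with $Y^\lambda(m)=Y^\lambda(\varsigma k+l)$ for all $\lambda\in L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a reduced expression of $t(\lambda)$, the operator $Y^\lambda(k)$ is a product of operators $T_i^{\pm1}$ and an element of length $0$, see \cite[\S3.2]{Mac03}. Since $T_i^{-1}-T_i$ is a constant, it follows that
\[
Y^\lambda(k)=c_\lambda(k)t(\lambda)+\text{terms of smaller length},\qquad c_\lambda(k)=\prod_{a\in S_1^+\cap t(\lambda)S_1^-}\bfc_a.
\]
Let $S=\sum_{w\in W}f_ww$ be a non-zero shift operator, and let $w$ have maximal length with $f_w\neq0$. There is a Weyl chamber $C$, depending only on $w$, such that $\ell(wt(\lambda))=\ell(w)+\ell(t(\lambda))$ for all $\lambda\in L'\cap C$. Comparing the coefficients of $wt(\lambda)$ in $SY^\lambda(k)=Y^\lambda(m)S$ gives
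\[
f_w\cdot w(c_\lambda(k))=c_\lambda(m)\cdot t(\lambda)\big(f_{t(-\lambda)wt(\lambda)}\big),\qquad\lambda\in L'\cap C.
\]
So all $t(-\lambda)wt(\lambda)$ lie in the finite support of $S$, which forces $w$ to be a translation. Then
\begin{equation}\label{eq:top}
f_w\cdot w(c_\lambda(k))=c_\lambda(m)\cdot t(\lambda)(f_w),\qquad\lambda\in L'\cap C.
\end{equation}
The quotient of two solutions of \eqref{eq:top} is $t(L')$-invariant, and hence constant. Thus Lemma \ref{lem:free} applies, with $\D$ filtered by length and with $A'_N$ spanned by the $y^\lambda$ such that $\ell(t(\lambda))\le N$. This proves (i).

For (ii), fix a regular $\lambda\in L'\cap C$ and a root $\alpha$ with $(\lambda,\alpha)<0$, and put $z=e^{u_\alpha\alpha}$. Translations multiply $z$ by powers of $q_\alpha$, where $q_\alpha=q^{u_\alpha}$ for ordinary $\alpha$ and $q_\alpha=q$ for special $\alpha$. For $c\in\C^\times$, consider the sum of the orders of a rational function along the components of the hypersurfaces $\{z=cq_\alpha^r\}$, $r\in\Z$. This sum is invariant under translations. By \eqref{eq:top}, it is therefore the same for $c_\lambda(k)$ and $c_\lambda(m)$.

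Only the factors $\bfc_a$ with $a=u_\alpha(\alpha+r)$ contribute to the sum. For these, $r$ runs over $|(\lambda,\alpha)|$ consecutive integers, and the zeros of the denominators do not depend on the multiplicity. For ordinary $\alpha$, we conclude that $t_\alpha(m)\in q_\alpha^\Z t_\alpha(k)$. For special $\alpha$, we conclude that the $\theta_j(m)$ are a permutation of the $\theta_j(k)$ modulo $q^\Z$.

Hence $m$ has the same parameters $t_\alpha$ and $\theta_j$ as some $\tilde m=\varsigma k+l$, where $l^0(\alpha)\in u_\alpha\Z$ for ordinary $\alpha$ and $l_1,\dots,l_4\in\Z$. By Proposition \ref{prop:leading}(i), $\rho_m-\rho_k$ lies in $L\subset X$. In Case 3 this gives $t_1(m)\in q^\Z t_1(k)$, so $l_1+\dots+l_4$ is even by \eqref{eq:dual}. Thus $l\in\K_\Z$ in all cases. Finally, $T_i(m)=\pm T_i(\tilde m)$, so that $Y^\lambda(m)=\pm Y^\lambda(\tilde m)$ for every $\lambda\in L'$. By Lemma \ref{lem:pbw}(iii), the sign equals $q^{(\lambda,\rho_m-\rho_{\tilde m})}$. It is positive because $\rho_m-\rho_{\tilde m}$ lies in $L\subset X$.
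\end{proof}

\subsection{Permutations and odd operators}
In this subsection we are in Case 3. We list types only on the special roots, where we write $y=y_\alpha$. On the ordinary roots they are $[1\mid1]$.

The symmetric polynomials are invariant under $\fS_4$, but the non-symmetric ones are not. They are related by the following operators.

\begin{lemma}\label{lem:P}
For each $\varsigma\in\fS_4$, there is a regular family $\cP_\varsigma(k)\in\Sh(\varsigma k,k)$ of type
\[
[1-t_2(k)y\mid1-t_2(\varsigma k)y].
\]
\end{lemma}

\begin{proof}
By (S3), Proposition \ref{prop:transfer} applies to $B=U_\triv(k)$ and $m=\varsigma k$. It gives a regular family that has type $[\sfn_\alpha^\triv(k)\mid\sfn_\alpha^\triv(\varsigma k)]$ on all roots. The factors $1-t_\alpha y_\alpha$ and $1-t_1y$ occur in both entries, and we remove them by Proposition \ref{prop:division}.
\end{proof}

Let $\varpi=\frac12(\epsilon_1+\dots+\epsilon_n)$. We call the elements of $\D$ even and those of $\D\,t(\varpi)$ odd. The even and odd parts of a shift operator in $\D\oplus\D\,t(\varpi)$ are again shift operators. Let $v_0\in W_0$ be given by $\epsilon_i\mapsto-\epsilon_{n+1-i}$, and let $\omega=t(\varpi)v_0$. Then $\omega$ is the involution that interchanges $a_i$ and $a_{n-i}$. Let $k^\omega$ arise from $k$ by interchanging $(k_1,k_2)$ and $(k_3,k_4)$. With $\varsigma_0=(13)(24)$, we have $k^\omega=\varsigma_0k-b_2$.

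\begin{lemma}\label{lem:Z}
The operator $\cZ(k)=q^{nk_2'/2}\omega\,T(v_0)$ is an invertible odd shift operator from $k$ to $k^\omega$, and it maps $A$ onto $A$. The formula of Lemma \ref{lem:factor} holds for it, with $\sigma=0$, if $h_w(\cZ)$ is defined as $y^\varpi$ times the product of type $[-t_2\mid1]$.
\end{lemma}

\begin{proof}
We have $\omega T_i(k)\omega^{-1}=T_{n-i}(k^\omega)$. In the braid group of $W_0\ltimes t(P^\vee)$, the element $\omega T(v_0)$ is $Y^\varpi$, which commutes with all $Y^\lambda$, see \cite[\S3.2]{Mac03}. Hence $\cZ(k)Y^\lambda(k)=Y^\lambda(k^\omega)\cZ(k)$. Since $\rho_{k^\omega}=\rho_k$, the polynomial $\cZ(k)E_\mu(k)$ is a multiple of $E_\mu(k^\omega)$.

Put $s_\alpha=-1$ if $(\mu,\alpha)>0$, and $s_\alpha=1$ otherwise. By \cite[\S4.3]{Mac03}, the operator $v_0T(v_0)$ is triangular on monomials, with the diagonal entry $\prod_\alpha\tau_{u_\alpha\alpha}^{s_\alpha}$ at $e^\mu$. The product runs over the positive roots inverted by $v_0$, which are the $2\epsilon_i$ and the $\epsilon_i+\epsilon_j$. From $r_k(\mu)=\mu-\frac12\sum_{\alpha>0}s_\alpha k^0(\alpha)\alpha$ we get
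\[
y^\varpi(r_k(\mu))=q^{-(\varpi,\mu)}\prod_\alpha q^{s_\alpha k^0(\alpha)/2},
\]
with the product over the same roots. Now $\tau_{u_\alpha\alpha}$ equals $q^{k^0(\alpha)/2}$ for ordinary $\alpha$, and $q^{(k^0(\alpha)+k_2')/2}$ for special $\alpha$. So the multiple is $y^\varpi(r_k(\mu))\prod_iq^{(1+s_{2\epsilon_i})k_2'/2}$, and $q^{k_2'}=-t_2$.
\end{proof}

The odd shift operators from $k$ to $m$ thus form the module $\Sh(m,k^\omega)\cZ(k)$. We put $h_w(S\cZ)=h_w(S)h_w(\cZ)$, and we call $S\cZ$ a regular family if $S$ is one. When giving the type of an odd family, we omit the factor $y^\varpi$. Lemma \ref{lem:factor}, Proposition \ref{prop:division}, and Lemma \ref{lem:top} carry over to $S\cZ$ by applying them to $S$. Formula \eqref{eq:mult} carries over as well, since it was derived from Lemma \ref{lem:factor}.

\subsection{Fundamental $q$-shift operators}
We return to all three cases. Let $l\in\K_\Z$ have the coordinates $N_\alpha$ and $N_j$ from Section \ref{sec:cherednik}. With the conventions of \eqref{eq:Phi}, define
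\begin{equation}\label{eq:Phiq}
\frac{\Phi_\alpha^+}{\Phi_\alpha^-}=
\begin{cases}
\displaystyle\prod_{i=0}^{N_\alpha-1}\frac{y_\alpha-q^{u_\alpha i}t_\alpha}{1-q^{u_\alpha(i+1)}t_\alpha y_\alpha}&\text{if $\alpha$ is ordinary};\\[4ex]
\displaystyle\prod_{j=1,2}\prod_{i=0}^{N_j-1}\frac{y_\alpha-q^it_j}{1-q^{i+1}t_jy_\alpha}\ \prod_{j=3,4}\prod_{i=0}^{N_j-1}\frac{y_\alpha-q^it_j}{1-q^it_jy_\alpha}&\text{if $\alpha$ is special}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:MK}\leavevmode
\begin{enumerate}[(i)]
\item For each $l\in\K_\Z$, there is a regular family $\G(l,k)$ with shift $l$ and type $[\Phi_\alpha^+\mid\Phi_\alpha^-]$. It is odd if we are in Case 3 and $l_1\notin\Z$, and even otherwise.
\item A non-zero shift operator from $k$ to $m$ exists if and only if $Y^\lambda(m)=Y^\lambda(\varsigma k+l)$ for some $\varsigma\in\fS_4$ and $l\in\K_\Z$, and all $\lambda\in L'$. The shift operators of each parity form a free $A'$-module of rank at most one.
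\item For every $k$, we have $\G(l,k)=S_0Y_g(k)$, where $S_0$ is fundamental and $g$ divides $\prod_{\alpha>0}\gcd(\Phi_\alpha^+,\Phi_\alpha^-)$. In particular, $\G(l,k)$ is fundamental outside finitely many hypersurfaces of the form $t_\alpha^2=q^r$, $t_it_j=q^r$, or $t_i/t_j=q^r$ with $i\neq j$ in the last case.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{cor:characters}, part (i) holds for the shifts $\pm l_\eps$. These include the unit steps in each $N_\alpha$ and, in Case 3, the shifts $\pm(b_1+b_2)$. We construct the shifts $\pm b_j$. Below, $t_j=t_j(k)$, types are listed in the order in which the operators act, and $f\,[\phi\mid\psi]$ stands for $[f\phi\mid f\psi]$. Note that adding $b_j$ to $k$ multiplies $t_j$ by $q$ and fixes the other $t_i$.

We have $t_2(k^\omega)=1/t_2$, and $t_2(\varsigma_0k)=q/t_2$ by \eqref{eq:dual}. The families $\cP_{\varsigma_0}(k^\omega)\cZ(k)$ and $\cZ(\varsigma_0k)\cP_{\varsigma_0}(k)$ have the shifts $b_2$ and $-b_2$, and the types
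\begin{align*}
[-t_2\mid1]\,[1-y/t_2\mid1-qt_2y]&=[y-t_2\mid1-qt_2y],\\
[1-t_2y\mid1-qy/t_2]\,[-q/t_2\mid1]&=(-q/t_2)\,[1-t_2y\mid y-t_2/q].
\end{align*}
After rescaling the second family, this gives $\G(\pm b_2,k)$.

Let $j\in\{3,4\}$. The transposition $(2j)$ interchanges $b_2$ and $b_j$, and by \eqref{eq:dual} it interchanges $t_2$ and $t_j$. Applying $\cP_{(2j)}$, then $\G(\pm b_2)$, and then $\cP_{(2j)}$ again, we obtain the shifts $\pm b_j$ with the types
\begin{align*}
&[1-t_2y\mid1-t_jy]\,[y-t_j\mid1-qt_jy]\,[1-qt_jy\mid1-t_2y]\\
&\hspace{4cm}=(1-t_2y)(1-qt_jy)\,[y-t_j\mid1-t_jy],\\
&[1-t_2y\mid1-t_jy]\,[1-t_jy\mid y-t_j/q]\,[1-t_jy/q\mid1-t_2y]\\
&\hspace{4cm}=(1-t_2y)(1-t_jy)\,[1-t_jy/q\mid y-t_j/q].
\end{align*}
Applying $\G(\pm(b_1+b_2))$ and then $\G(\mp b_2)$, we obtain the shifts $\pm b_1$ with the types
\begin{align*}
&[(y-t_1)(y-t_2)\mid(1-qt_1y)(1-qt_2y)]\,[1-qt_2y\mid y-t_2]\\
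&\hspace{4cm}=(y-t_2)(1-qt_2y)\,[y-t_1\mid1-qt_1y],\\
&[(1-t_1y)(1-t_2y)\mid(y-t_1/q)(y-t_2/q)]\,[y-t_2/q\mid1-t_2y]\\
&\hspace{4cm}=(1-t_2y)(y-t_2/q)\,[1-t_1y\mid y-t_1/q].
\end{align*}
In these four cases the prefactor is admissible by Lemma \ref{lem:admissible}. Removing it by Proposition \ref{prop:division} gives odd families $\G(\pm b_j,k)$ of the required types.

For general $l$, we compose along a shortest path from $0$ to $l$. In Case 3 this produces the factor $y^{M\varpi}$ with $M=\sum_j|N_j|$, and $M$ is odd exactly when $l_1\notin\Z$. Multiplying by a power of the invertible operator $Y^{2\varpi}(k)$ reduces the factor to $1$ or $y^\varpi$. This proves (i).

For every $k$, the operator $\G(l,\varsigma k)\cP_\varsigma(k)$ has $h_e\neq0$. It is thus a non-zero shift operator from $k$ to $\varsigma k+l$. The rest of (ii) is Lemma \ref{lem:top}. For odd operators, we apply that lemma to $k^\omega=\varsigma_0k-b_2$ in place of $k$.

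By Lemma \ref{lem:top}(i), we have $\G(l,k)=S_0Y_g(k)$, where $S_0$ is fundamental and $g$ divides both $\prod_{\alpha>0}\Phi_\alpha^+$ and $\prod_{\alpha>0}\Phi_\alpha^-$. Factors that belong to different positive roots are coprime, which gives the first claim of (iii). The second follows by comparing the zeros of $\Phi_\alpha^+$ and $\Phi_\alpha^-$ in \eqref{eq:Phiq}.
\end{proof}

Together with Lemma \ref{lem:factor}, this proves Theorem \ref{thm:b}.

\begin{remark}
In \cite[Conj.4.23]{vHvP26}, the $\bfc$-functions in the proposed shift factor run over all roots. Unless $\eps$ is the sign character, this function has poles in the spectral variable, which Lemma \ref{lem:factor} excludes for generic $k$. The products should be restricted to the roots with $\eps(r_\alpha)=-1$, as in the proof of \cite[Prop.4.24]{vHvP26}. For regular $\mu$, the restricted product is the shift factor given by \eqref{eq:Phiq} for $l=\pm l_\eps$, up to a constant and a monomial $y^\lambda$. With this correction, the conjectured operator exists, and it is a constant multiple of $\G(\pm l_\eps,k)Y^\lambda(k)$.
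\end{remark}


\end{document}
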